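\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Stable minimal Lagrangian submanifolds]{Stable minimal Lagrangian submanifolds of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact stable minimal Lagrangian submanifolds of the complex quadrics and of arbitrary products of complex projective spaces, with no assumption of symmetry or topology. They are the real spheres and the products of conjugate diagonals, respectively. We also determine all compact Hamiltonian stable minimal Lagrangian submanifolds with vanishing first homology in the irreducible compact Hermitian symmetric spaces of rank two. They are the standard spheres, quaternionic projective spaces and Cayley plane.
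\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to find all compact stable minimal Lagrangian submanifolds in a class of Hermitian symmetric spaces of unbounded dimension and rank. We show that the real sphere is the only one in the complex quadric (Theorem \ref{T:3.1}), and that a complex projective factor of the ambient space always splits off together with a conjugate copy of itself (Theorem \ref{T:4.1}). This settles the problem for every product of projective spaces and at most one quadric, and in particular for every Hermitian symmetric space of compact type and complex dimension at most five. The second aim concerns the weaker notion of Hamiltonian stability. In the irreducible spaces of rank two we show that it characterizes $S^n$, $\mathbb HP^k$ and $\mathbb OP^2$ among minimal Lagrangian submanifolds with vanishing first homology (Theorems \ref{T:5.1} and \ref{T:5.2}).

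Representation theory decides the stability of a totally geodesic submanifold, but it is not available for an arbitrary one. We use instead a vector valued $1$-form whose second variation is nonpositive on \emph{every} minimal Lagrangian submanifold. Stability makes this form a Jacobi field. One component of the Jacobi equation is then a linear condition on the second fundamental form, and the total symmetry of the cubic form makes that condition very restrictive. The method is set up in section 2. It is applied to quadrics in section 3, to products in section 4 and to Hamiltonian stability in section 5. We do not solve the general problem. Submanifolds that are not Lagrangian are not treated, nor are irreducible spaces of rank at least three, and in the irreducible spaces of rank two other than the quadrics we need a topological hypothesis.

Summing the second variation over a family of test fields is the technique of Simons and Lawson--Simons \cite{LS}. With it, they and Ohnita \cite{O} found all stable minimal submanifolds in rank one; in particular no Lagrangian submanifold of $\C P^n$ is stable. Chen, Leung and Nagano \cite{CLN} gave a criterion for totally geodesic submanifolds in any rank, as well as the second variation formula used here (see also Oh \cite{Oh}). Takeuchi \cite{T} proved that a totally geodesic Lagrangian submanifold is stable exactly when it is simply connected. To our knowledge, the only earlier classification of stable Lagrangian submanifolds in higher rank without a symmetry assumption is that of Castro and Urbano \cite{CU} for surfaces in $S^2\times S^2$. For other results on products see \cite{TU,R,CR}. Hamiltonian stability in quadrics was studied for Gauss maps of isoparametric hypersurfaces by Palmer \cite{P} and by Ma and Ohnita \cite{MO}. The hypotheses of Theorem \ref{T:5.2} are those under which Floer theory restricts the topology of an embedded Lagrangian submanifold \cite{Se,Bi,BC,GQ}. Our conclusion is rigidity up to congruence.

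\section{Stability of minimal Lagrangian submanifolds}

Unless stated otherwise we make the following

\medskip
{\bf Assumption 2.1.} {\it $M$ is a Hermitian symmetric space of compact type and complex dimension $n$, with an invariant K\"ahler metric $g$. $L$ is a compact connected manifold without boundary, immersed in $M$ as a minimal Lagrangian submanifold.}
\medskip

We do not require $M$ to be Einstein or $L$ to be orientable. Let $J$ and $\Ric$ be the complex structure and the Ricci tensor of $M$. Let $P$ be the orthogonal projection of $TM|_L$ onto $TL$. The reflection $\tau=2P-1$ anticommutes with $J$. If $h$ is the second fundamental form of $L$, the cubic form
\[
C(X,Y,Z)=g(h(X,Y),JZ)
\]
is totally symmetric, and it is trace free because $L$ is minimal. We write $(e_j)$ for a local orthonormal frame of $L$ and $C_{jkl}=C(e_j,e_k,e_l)$. In pointwise computations the frame is taken parallel at the point considered. Our sign convention is $\Delta=\operatorname{div}\operatorname{grad}$.

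Every normal field has the form $J\alpha^\sharp$ for a $1$-form $\alpha$ on $L$. By \cite[Theorem 5.1 and (5.5)]{CLN}, the second variation of volume in this direction is
\begin{equation}\label{2.1}
I(\alpha)=\int_L\big\{|d\alpha|^2+|\delta\alpha|^2-\Ric(\alpha^\sharp,\alpha^\sharp)\big\},
\end{equation}
where $|d\alpha|^2=\sum_{j<k}d\alpha(e_j,e_k)^2$. The associated self-adjoint operator is
\[
\mathcal J\alpha=\delta d\alpha+d\delta\alpha-\Ric(\alpha^\sharp,\cdot)|_{TL}.
\]
$L$ is \emph{stable} if $I(\alpha)\ge0$ for all $\alpha$, and \emph{Hamiltonian stable} if $I(df)\geq0$ for all functions $f$. When $\alpha$ has values in a Euclidean space, $I(\alpha)$ denotes the sum over the components in an orthonormal basis, and $\mathcal J$ acts on each component.

\begin{lemma}\label{L:2.1}
Let $\alpha$ be a vector valued $1$-form on $L$ with $I(\alpha)\le0$.

{\rm (a)} If $L$ is stable, then $I(\alpha)=0$ and $\mathcal J\alpha=0$.

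{\rm (b)} If $\Ric=\kappa g$, $L$ is Hamiltonian stable and $\alpha=df$, then $I(\alpha)=0$ and $\Delta f+\kappa f$ is constant.
\end{lemma}

\begin{proof}
In either case $I$ is nonnegative on each component of $\alpha$, so it vanishes on each. A null vector of a nonnegative quadratic form is in the kernel of that form. This proves (a). In (b) it gives $\int_L(\Delta f+\kappa f)\,\Delta u=0$ for every function $u$, so $\Delta f+\kappa f$ is constant.
\end{proof}

The next fact is well known.

\begin{lemma}\label{L:2.2}
The Ricci endomorphism of $M$ commutes with $P$ and $\tau$.
\end{lemma}

\begin{proof}
The local section $e_1\wedge\dots\wedge e_n$ of $\Lambda^n_\C TM|_L$ is parallel, since its derivative along $X$ is $i\sum_jC(X,e_j,e_j)$ times itself. So the Ricci form vanishes on $L$. This says that $\Ric(JX,Y)=0$ for all $X,Y\in TL$.
\end{proof}

A \emph{real form} of $M$ is the fixed point set of an antiholomorphic involutive isometry, when that set is not empty. We use two results of Takeuchi \cite{T}, both only for Einstein $M$.

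\smallskip
(T1) A totally geodesic $L$ is a Riemannian covering of a real form.

(T2) A real form is stable if and only if it is simply connected.
\smallskip

Suppose now that $M$ is a K\"ahler submanifold of $\C P^N$, which has holomorphic sectional curvature $4$. The Hopf bundle is flat over $L$. Hence $L$ has local \emph{horizontal lifts} $z$ to the unit sphere of $\C^{N+1}$, unique up to a constant factor of modulus one. Their monodromy is a homomorphism
\[
\chi:H_1(L;\Z)\to U(1),
\]
and a global horizontal lift exists exactly when $\chi$ is trivial. Put $z_j=dz(e_j)$ and let $z_{jk}$ be the Hessian of $z$. The vectors $z,z_1,\dots,z_n$ are orthonormal for the Hermitian product. We identify their orthogonal complement with the normal space $\mathcal N$ of $M$ in $\C P^N$. Then
\begin{equation}\label{2.2}
z_{jk}=-\delta_{jk}z+i\sum_lC_{jkl}z_l+\II(e_j,e_k),
\end{equation}
where $\II$ is the second fundamental form of $M$. It is complex bilinear and has values in $\mathcal N$.

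\section{Stability in complex quadrics}

Let $Q^n=\{[z]\in\C P^{n+1}:z\cdot z=0\}$, where the dot denotes the complex bilinear product. For the induced metric, $\Ric=2ng$. By a \emph{real sphere} we mean a submanifold congruent to $\{[i:x]:x\in S^n\}$.

\begin{theorem}\label{T:3.1}
Let $M=Q^n$, $n\ge2$. Under Assumption 2.1, $L$ is stable if and only if it is embedded as a real sphere.
\end{theorem}

\begin{proof}
For a local horizontal lift $z$, the vectors $z,\bar z,z_1,\dots,z_n$ form a unitary basis of $\C^{n+2}$. Differentiating $z_j\cdot z=0$ gives $\II(e_j,e_k)=-(z_j\cdot z_k)\bar z$. So \eqref{2.2} yields
\begin{equation}\label{3.1}
\Delta z=-nz-s\bar z,\qquad s=\sum_jz_j\cdot z_j.
\end{equation}
The span $W$ of the $z_j$ is the orthogonal complement of $z$ and $\bar z$, and is invariant under conjugation. Therefore the symmetric matrix $(z_j\cdot z_k)$ is unitary. Its real and imaginary parts commute, so it is diagonalized by a real orthogonal matrix. At a given point we may thus choose the frame so that
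\begin{equation}\label{3.2}
z_j=e^{i\theta_j}f_j,\qquad s=\sum_je^{2i\theta_j},
\end{equation}
with real orthonormal vectors $f_j$. (The $\theta_j$ are the angle functions of \cite{LMVVW}, up to normalization.)

Write $u\odot v=\frac12(u\otimes v+v\otimes u)$, so that $|u\odot v|^2=\frac12$ for orthonormal $u,v$. Define
\begin{equation}\label{3.3}
\alpha=i\,(z\odot d\bar z-\bar z\odot dz).
\end{equation}
This form is real, and it does not change when $z$ is multiplied by a constant of modulus one. It is therefore a global $1$-form on $L$ with values in $S^2\R^{n+2}$. We shall prove two statements, neither of which uses stability.

\smallskip
(a) {\it At every point, $|d\alpha|^2+|\delta\alpha|^2=2n|\alpha|^2$.}

\smallskip
(b) {\it The component of $(\mathcal J\alpha)(e_k)$ in $W\odot W$ is}
\[
-4\sum_{j,l}C_{jkl}\cos(\theta_j-\theta_l)\,f_j\odot f_l.
\]

The tensors $z\odot\bar z_j$ and $\bar z\odot z_j$ are orthogonal and have squared norm $\frac12$. Hence $|\alpha|^2=n$. Differentiating \eqref{3.3}, we get
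\begin{equation}\label{3.4}
d\alpha(e_j,e_k)=2i\,(z_j\odot\bar z_k-\bar z_j\odot z_k).
\end{equation}
In the frame \eqref{3.2} this equals $-4\sin(\theta_j-\theta_k)f_j\odot f_k$. Consequently
\[
|d\alpha|^2=8\sum_{j<k}\sin^2(\theta_j-\theta_k)
=2\sum_{j,k}\big(1-\cos2(\theta_j-\theta_k)\big)=2n^2-2|s|^2 .
\]
By \eqref{3.1},
\begin{equation}\label{3.5}
-\delta\alpha=i\,(z\odot\Delta\bar z-\bar z\odot\Delta z)
=i\,(s\,\bar z\odot\bar z-\bar s\,z\odot z).
\end{equation}
Thus $|\delta\alpha|^2=2|s|^2$, and (a) follows.

By \eqref{3.3} and \eqref{3.5}, every term of $\alpha$ and of $d\delta\alpha$ has a factor $z$ or $\bar z$. So only $\delta d\alpha$ contributes in (b). From \eqref{3.4},
\[
(\delta d\alpha)(e_k)=-2i\sum_j\big(z_{jj}\odot\bar z_k+z_j\odot\bar z_{jk}
-\bar z_{jj}\odot z_k-\bar z_j\odot z_{jk}\big).
\]
The $W$-component of $z_{jk}$ is $i\sum_lC_{jkl}z_l$, and that of $\Delta z$ is zero. Hence the $(W\odot W)$-component of the right side is
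\[
-2\sum_{j,l}C_{jkl}\,(z_j\odot\bar z_l+\bar z_j\odot z_l).
\]
Substituting \eqref{3.2} proves (b).

Now let $L$ be stable. By (a) we have $I(\alpha)=0$, so $\mathcal J\alpha=0$ by Lemma \ref{L:2.1}. The coefficients in (b) are symmetric in $j$ and $l$, and therefore
\[
C_{jkl}\cos(\theta_j-\theta_l)=0\qquad\text{for all }j,k,l.
\]
Suppose that some $C_{jkl}$ is not zero. Since $C$ is totally symmetric, each of
\[
\theta_j-\theta_k,\qquad\theta_k-\theta_l,\qquad\theta_l-\theta_j
\]
is then an odd multiple of $\pi/2$. This is impossible, because their sum is zero. So $C=0$.

By (T1), $L$ covers a real form $L_0$. A variation of $L_0$ lifts to $L$, so $L_0$ is stable. By (T2) it is simply connected, and $L=L_0$. The real forms of $Q^n$ are the spaces $(S^p\times S^{n-p})/\pm1$ (see \cite{T}). The only simply connected one is the real sphere, for which $p=0$ or $p=n$. Conversely, the real sphere is stable by (T2).
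\end{proof}

\begin{remark}
The normal fields given by \eqref{3.3} are the normal parts of the gradients of the functions $z\cdot A\bar z$, with $A$ real and symmetric. These gradients come from the action of $GL(n+2,\R)$ on the Grassmannian of oriented planes. The holomorphic fields used in \cite{LS} would not suffice here. Their normal parts along the real sphere correspond to Killing $1$-forms, whose eigenvalue $4(n-1)$ exceeds $2n$ when $n\geq3$.
\end{remark}

\section{Stability in products of projective spaces}

Let $M_1$ and $M_2$ be complex projective spaces of the same dimension and curvature. We call the graph of an antiholomorphic isometry $M_1\to M_2$ a \emph{conjugate diagonal}. It is totally geodesic and Lagrangian in $M_1\times M_2$. It becomes a complex submanifold when the complex structure of $M_2$ is reversed, so it is stable.

\begin{theorem}\label{T:4.1}
Let $M=M_1\times M'$, where $M_1=\C P^m$ and $M'$ is a Hermitian symmetric space of compact type or a point. Under Assumption 2.1, $L$ is stable if and only if both of the following hold.

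{\rm (i)} $M'=M_2\times M''$, with $M_2$ isometric to $M_1$.

{\rm (ii)} For some such decomposition, $L$ is the product of a conjugate diagonal in $M_1\times M_2$ and a stable minimal Lagrangian submanifold of $M''$.
\end{theorem}

\begin{proof}
A product of compact minimal submanifolds is stable if and only if both factors are \cite[section 2]{TU}. So it is enough to show that a stable $L$ splits off a conjugate diagonal.

Scale $g$ so that $M_1$ has holomorphic sectional curvature $4$. Let $\pi$ be the projection of $TM$ onto $TM_1$, and set $D=P(TM_1)\subset TL$. We prove the following in order.

\smallskip
(a) {\it $\tau$ maps $TM_1$ into $TM'$.}

(b) {\it $h(X,Y)=0$ for all $X,Y\in D$.}

(c) {\it $\tau(TM_1)$ is the tangent space of a factor $M_2$ of $M'$ isometric to $M_1$.}
\smallskip

Consider the standard embedding $\varphi([\zeta])=\zeta\zeta^*$, $|\zeta|=1$, of $M_1$ into the Hermitian matrices. It is isometric for the inner product $\frac12\tr(AB)$. Identify the tangent space at $[\zeta]$ with $\zeta^\perp$. The second fundamental form of $\varphi$ is
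\begin{equation}\label{4.1}
\sigma(u,v)=uv^*+vu^*-2g(u,v)\,\zeta\zeta^*.
\end{equation}
It is parallel, and \eqref{4.1} gives $\sigma(Ju,Jv)=\sigma(u,v)$ and
\begin{equation}\label{4.2}
|\sigma(u,Jv)|^2=|u|^2|v|^2-g(u,v)^2+3g(u,Jv)^2.
\end{equation}
We take the test form $\alpha(X)=d\varphi(J\pi X)$. Its covariant derivative is
\[
(\nabla_X\alpha)(Y)=\sigma(\pi X,J\pi Y)+d\varphi\big(J\pi h(X,Y)\big).
\]
Since $\sigma(u,Ju)=0$ and $L$ is minimal, it follows that
\begin{equation}\label{4.3}
\delta\alpha=0,\qquad d\alpha(X,Y)=2\sigma(\pi X,J\pi Y).
\end{equation}

Regard $t=\pi\tau\pi$ and $P_1=\pi P\pi=\frac12(1+t)$ as endomorphisms of $TM_1$. The map $t$ is symmetric and anticommutes with $J$. So $\tr t=0$ and $JP_1J^{-1}=\frac12(1-t)$. By \eqref{4.2} and \eqref{4.3},
\begin{align*}
|d\alpha|^2&=2\big\{(\tr P_1)^2-\tr P_1^2+3\tr(P_1JP_1J^{-1})\big\}\\
&=2\big\{m^2-\tfrac14(2m+|t|^2)+\tfrac34(2m-|t|^2)\big\}\\
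&=2m(m+1)-2|t|^2.
\end{align*}
The Ricci term of \eqref{2.1}, summed over the components of $\alpha$, is $\tr(\Ric\circ P\pi P)$. By Lemma \ref{L:2.2} it equals
\[
\tr(\pi\circ\Ric\circ P)=2(m+1)\tr P_1=2m(m+1).
\]
Therefore $I(\alpha)=-2\int_L|t|^2$. This is the trace formula of \cite{LS} in our setting; compare \cite{R,CR}. Lemma \ref{L:2.1} now gives $t=0$, which is (a), and also $\mathcal J\alpha=0$.

To prove (b), fix $Y\in TL$ and define a symmetric form on $TM_1$ by
\[
c(u,v)=C(Pu,Pv,Y).
\]
The Ricci term of $\mathcal J\alpha$ is tangent to $\varphi(M_1)$, and $\delta\alpha=0$. So by \eqref{4.3} and $\nabla\sigma=0$, the component of $(\mathcal J\alpha)(Y)$ normal to $\varphi(M_1)$ is
\[
-2\sum_j\sigma\big(\pi e_j,J\pi h(e_j,Y)\big)
=2\sum_{j,k}C(e_j,e_k,Y)\,\sigma(\pi e_j,\pi e_k).
\]
This Hermitian matrix vanishes. Evaluating its Hermitian form on $u\in\zeta^\perp$ by means of \eqref{4.1}, we find
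\begin{equation}\label{4.4}
c(u,u)+c(Ju,Ju)=0.
\end{equation}
Next we differentiate the identity $\pi P\pi=\frac12\pi$. The projection $\pi$ is parallel. For all $u,v\in TM|_L$ we have
\begin{align}\label{4.5}
g\big((\nabla_YP)u,v\big)&=g(h(Y,Pu),v)+g(h(Y,Pv),u)\\
&=-C(Y,Pu,PJv)-C(Y,Pv,PJu).\notag
\end{align}
Hence $c(u,Jv)+c(v,Ju)=0$ on $TM_1$. Taking $v=Ju$ gives $c(Ju,Ju)=c(u,u)$. With \eqref{4.4} this shows that $c=0$. Since $Y$ was arbitrary, (b) follows.

By (a), $D=\{u+\tau u:u\in TM_1\}$ is a distribution of rank $2m$. By (b) and \eqref{4.5}, $(\nabla_YP)u=0$ whenever $Y\in D$ and $u\in TM_1$. So $D$ is closed under the connection of $M$ in the directions of $D$, and its leaves are totally geodesic in $M$. In particular the curvature tensor of $M$ satisfies $R(D,D)D\subset D$. In terms of the curvature tensors $R_1$ of $M_1$ and $R'$ of $M'$, this reads
\begin{equation}\label{4.6}
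R'(\tau u,\tau v)\tau w=\tau R_1(u,v)w,\qquad u,v,w\in TM_1.
\end{equation}

Put $E=\tau(TM_1)$, and let $F$ be its orthogonal complement in $TM'$. Let $u'\in E$ be a unit vector. By Lemma \ref{L:2.2}, $\Ric(u',u')=2(m+1)$. By \eqref{4.6}, the planes contained in $E$ already contribute $2(m+1)$ to this Ricci curvature. The sectional curvatures of $M'$ are nonnegative, so they vanish on every plane spanned by a vector of $E$ and a vector of $F$. If $\mathfrak k'\oplus\mathfrak p'$ is the Cartan decomposition of $M'$ at the point in question, this means that $[E,F]=0$. Therefore
\[
\mathfrak k'=[\mathfrak p',\mathfrak p']=[E,E]+[F,F].
\]
The first summand preserves $E$ by \eqref{4.6}. The second annihilates $E$ by the Jacobi identity. So $E$ is invariant under $\mathfrak k'$, and it is the tangent space of a product $M_2$ of irreducible factors of $M'$. By \eqref{4.6} and Cartan's theorem, $\tau$ extends to an antiholomorphic isometry $M_1\to M_2$. As $L$ is connected, the factor $M_2$ does not depend on the point. This proves (c).

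Write $M'=M_2\times M''$. Then $D$ is Lagrangian in $TM_1\oplus TM_2$. Its complement $D^\perp$ in $TL$ is orthogonal to both $D$ and $JD$, so $D^\perp\subset TM''$. Thus $D$ and $D^\perp$ are the intersections of $TL$ with parallel subbundles of $TM$, and they are parallel on $L$. We also have $C(D^\perp,D^\perp,D)=0$, because $TM''$ is parallel. Together with (b), this shows that $h$ has values in $TM''$.

It follows that the projection $L\to M_1\times M_2$ is a totally geodesic map. At one point the image of its differential is the tangent space of a conjugate diagonal $L_1$, so it maps $L$ into $L_1$. The map $L\to L_1$ is a Riemannian submersion with parallel horizontal distribution $D$. Since $L_1$ is simply connected, $L=L_1\times L''$. The projection of $L$ to $M''$ is constant along $D$, so the immersion is a product as well.
\end{proof}

Induction on the number of factors, together with Theorem \ref{T:3.1}, gives the following classification.

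\begin{theorem}\label{T:4.2}
Let $M$ be a product of any number of complex projective spaces and at most one quadric $Q^k$, $k\geq3$, with arbitrary scales on the factors. Then $M$ contains a compact stable minimal Lagrangian submanifold if and only if its projective factors can be arranged in isometric pairs. In that case these submanifolds are exactly the products of conjugate diagonals, one for each pair of such an arrangement, and of a real sphere in the quadric factor if there is one.
\end{theorem}

\begin{remark}
Apart from the projective spaces, the irreducible Hermitian symmetric spaces of compact type and complex dimension at most five are $Q^3$, $Q^4$ and $Q^5$. So Theorem \ref{T:4.2} covers every $M$ with $n\le5$.
\end{remark}

\section{Hamiltonian stability in spaces of rank two}

In this section $M$ is one of the K\"ahler--Einstein submanifolds of $\C P^N$ in the table below. The second row is the quadratic Veronese embedding and the third is the Segre embedding. The remaining rows are the minimal embeddings, and they include every irreducible Hermitian symmetric space of compact type and rank two. We write $\Ric=\kappa g$. The columns $T$ and $\mathcal N$ give the tangent and normal spaces as modules over the isotropy group $K$, up to characters. The symbol $S^+$ denotes a half-spin module. The last column is a real form of $M$.

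\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|l}
$M$&$n$&$\kappa$&$T$&$\mathcal N$&$L_0$\\ \hline
$Q^n$, $n\geq 2$&$n$&$2n$&$\C^n$&$\C$&$S^n$\\
$\C P^n$, $n\geq 2$&$n$&$n+1$&$\C^n$&$S^2\C^n$&$\R P^n$\\
$\C P^m\times\C P^m$&$2m$&$2m+2$&$\C^m\oplus\C^m$&$\C^m\otimes\C^m$&$\C P^m$\\
$Gr_2(\C^{m+2})$, $m\geq2$&$2m$&$2m+4$&$\C^2\otimes\C^m$&$\Lambda^2\C^m$&$\mathbb HP^{m/2}$, $m$ even\\
$SO(10)/U(5)$&$10$&$16$&$\Lambda^2\C^5$&$\Lambda^4\C^5$&none\\
$E_6/Spin(10)U(1)$&$16$&$24$&$S^+$&$\C^{10}$&$\mathbb OP^2$
\end{tabular}
\end{center}

\smallskip
Each of these embeddings has parallel second fundamental form $\II$ (see \cite{NT}). In each case $\mathcal N$ is irreducible, and $\II:S^2T\to\mathcal N$ is a nonzero multiple of the natural projection. We give $S^2T$ the norm induced from $T\otimes_\C T$, and let $U$ be the orthogonal complement of $\ker\II$. The spaces $U$ form a parallel subbundle of $S^2TM$.

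\begin{lemma}\label{L:5.1}
For $b\in U$ we have $|\II(b)|^2=(\kappa-n)|b|^2$.
\end{lemma}

\begin{proof}
By Schur's lemma, $\II\,\II^*$ is a scalar $\lambda$ on $\mathcal N$. So $|\II(b)|^2=\lambda|b|^2$ on $U$. For a unitary basis $(e_j)$ of $T$, the Gauss equation reads
\[
\kappa=2(n+1)-2\sum_k|\II(e_j,e_k)|^2.
\]
Summing over $j$ gives $\lambda\dim\mathcal N=n(n+1-\kappa/2)$. In the six rows of the table this yields $\lambda=n,\,1,\,2,\,4,\,6,\,8$. Each of these values is $\kappa-n$.
\end{proof}

\begin{theorem}\label{T:5.1}
Let $M$ be one of the spaces in the table, and let $L$ satisfy Assumption 2.1 and have a global horizontal lift. Then $L$ is Hamiltonian stable if and only if it is embedded as a real form congruent to $L_0$. In particular, no such $L$ is Hamiltonian stable in $SO(10)/U(5)$, or in $Gr_2(\C^{m+2})$ with $m$ odd.
\end{theorem}

\begin{proof}
The real forms $L_0$ other than $\R P^n$ are stable by (T2), and $\R P^n$ is Hamiltonian stable \cite{Oh}. Suppose conversely that $L$ is Hamiltonian stable, and let $z:L\to\C^{N+1}$ be a horizontal lift. Put
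\[
b=\sum_je_j\otimes e_j\in S^2T .
\]
This tensor does not depend on the frame, and $|b|^2=n$. Its matrix in any unitary basis is symmetric and unitary. It represents the antilinear map $\tau$, and so it determines the tangent space of $L$. Write $b=b_0+b_1$ with $b_0\in\ker\II$ and $b_1\in U$.

By \eqref{2.2}, $\Delta z=-nz+\II(b)$. Hence Lemma \ref{L:5.1} gives
\begin{align*}
I(dz)&=\int_L\big\{|\Delta z|^2-\kappa|dz|^2\big\}
=\int_L\big\{n^2+(\kappa-n)|b_1|^2-\kappa n\big\}\\
&=-(\kappa-n)\int_L|b_0|^2 .
\end{align*}
Lemma \ref{L:2.1}(b) shows that $b$ is a section of $U$ and that $(\kappa-n)z+\II(b)$ is constant.

Differentiate this constant along $e_k$ and take the component in $\mathcal N$. Since $\II$ is parallel, we get $\II(\nabla_{e_k}b)=0$. Since $U$ is parallel, $\nabla_{e_k}b$ also lies in $U$. Therefore
\[
0=\nabla_{e_k}b=2i\sum_{j,l}C_{jkl}\,e_j\otimes e_l .
\]
The $e_j$ form a complex basis of $T$, so $C=0$. By (T1), $L$ covers a real form, and this real form is determined by $b$ at one point.

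It remains to find the elements of $U$ whose matrix is unitary. We go through the rows in order, noting that $K$ contains the scalars of modulus one on $T$.

(1) For $Q^n$, the space $U$ is the line spanned by $\sum_j f_j\otimes f_j$, in the notation of section 3. Its unitary elements give the tangent spaces of the real spheres.

(2) For $\C P^n$, every real form is congruent to $\R P^n$.

(3) For $\C P^m\times\C P^m$, the condition $b\in U$ says that $\tau$ interchanges the two summands of $T$. This gives the conjugate diagonals.

(4) For $Gr_2(\C^{m+2})$, we have $b=\varepsilon\otimes\omega$. Here $\varepsilon$ is the standard skew matrix of order $2$ and $\omega$ is a unitary skew matrix of order $m$. So $m$ is even, and $U(m)$ is transitive on the possible $\omega$. The tensor $b$ of $\mathbb HP^{m/2}$ is of this form, because it is invariant under $Sp(1)\times Sp(m/2)$.

(5) For $SO(10)/U(5)$, an element of $U$ corresponds to a bilinear form $(\xi,\eta)\mapsto w\wedge\xi\wedge\eta$ on $\Lambda^2\C^5$, with $w\in\C^5$. This form is degenerate, since $w\wedge\C^5$ lies in its kernel when $w\neq 0$. So no element of $U$ is unitary.

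(6) For $E_6/Spin(10)U(1)$, an element of $U$ is Clifford multiplication by a vector $w\in\C^{10}$, as a map between the half-spin modules. Its product with its adjoint is a scalar plus a multiple of the action of $w\wedge\bar w$. That action is trace free, and it vanishes only if $w\wedge\bar w=0$. So the element can be unitary only if $w$ is a complex multiple of a real vector. Hence the unitary elements form at most one $K$-orbit. The tensor $b$ of $\mathbb OP^2$ lies in $U$, because it is invariant under $Spin(9)$, whose only fixed line in $S^2S^+$ is contained in $\C^{10}$.

Thus $L$ covers a real form congruent to $L_0$. The covering is trivial unless $L=S^n$ and $L_0=\R P^n$. In that case the first eigenvalue of $L$ is $n/2<\kappa$, so $L$ is not Hamiltonian stable.
\end{proof}

In the next statement minimality is not assumed.

\begin{theorem}\label{T:5.2}
Let $L$ be a compact connected immersed Lagrangian submanifold of $M$. Suppose that $L$ is a critical point of the volume under Hamiltonian deformations, and that its second variation under these deformations is nonnegative.

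{\rm (a)} Let $M$ be irreducible of rank two, or let $M=\C P^m\times\C P^m$ with isometric factors. If $H_1(L;\Z)=0$, then $L$ is a real sphere, a conjugate diagonal, $\mathbb HP^k\subset Gr_2(\C^{2k+2})$ or $\mathbb OP^2\subset E_6/Spin(10)U(1)$.

{\rm (b)} Let $M=\C P^n$, $n\ge2$. If $2H_1(L;\Z)=0$, then $L$ is a totally geodesic $\R P^n$.
\end{theorem}

\begin{proof}
The mean curvature form of $L$ is closed because $M$ is Einstein. It is coclosed because $L$ is critical under Hamiltonian deformations. Since $b_1(L)=0$, it vanishes, so $L$ is minimal and Hamiltonian stable. In (a) the monodromy $\chi$ is trivial. In (b) the monodromy for the Veronese embedding is the square of a character of $H_1(L;\Z)$, so it is trivial too. Theorem \ref{T:5.1} now applies.
\end{proof}

Palmer \cite{P} proved the following for isoparametric hypersurfaces.

\begin{proposition}\label{P:5.1}
Let $x:\Sigma^n\to S^{n+1}$, $n\ge2$, be a compact connected immersed hypersurface with unit normal field $\nu$. If its Gauss map $[x+i\nu]:\Sigma\to Q^n$ is minimal and Hamiltonian stable, then $\Sigma$ is a round sphere.
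\end{proposition}

\begin{proof}
The map $(x+i\nu)/\sqrt2$ is a global horizontal lift, so the Gauss map is an embedding onto a real sphere. Any horizontal lift of a real sphere has the form $e^{i\theta}(p+iy)/\sqrt2$. Here $\theta$ is constant, $p$ is a fixed real unit vector, and $y$ runs over the unit sphere of $p^\perp$. Thus $x=\cos\theta\,p-\sin\theta\,y$.
\end{proof}

\begin{remark}
The horizontal lift cannot be dropped from Theorem \ref{T:5.1}. The Clifford torus in $\C P^n$ is Hamiltonian stable \cite{Oh}, and so are the Gauss images in $Q^n$ of the isoparametric hypersurfaces with three principal curvatures \cite{MO}. None of these is totally geodesic. By contrast, Theorems \ref{T:3.1} and \ref{T:4.2} need no such hypothesis.
\end{remark}

\begin{example}
Theorem \ref{T:5.2}(a) does not extend to all Hermitian symmetric spaces. Let $L=SU(3)/T^2$ be the manifold of triples of mutually orthogonal lines in $\C^3$. It lies in $M=(\C P^2)^3$ as the zero level of the moment map of $SU(3)$, and it is Lagrangian and simply connected. It is minimal because $T^2$ fixes no nonzero normal vector.

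The induced metric is normal homogeneous. Its first eigenvalue is therefore the Casimir eigenvalue of the adjoint representation, which is the least among the nontrivial representations with a zero weight. That representation is realized by the restrictions to $L$ of the first eigenfunctions of one factor $\C P^2$. These functions have eigenvalue $2\kappa$ on $M$ and $J$-invariant Hessians, so their restrictions have eigenvalue $\kappa$. Hence $L$ is Hamiltonian stable. It is not totally geodesic, since every real form of $(\C P^2)^3$ has a factor $\R P^2$. By Theorem \ref{T:4.2}, it is unstable as a minimal submanifold.
\end{example}

\end{document}
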